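\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Conformally flat Walker metrics and curves in the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given of Galaev's local classification of
conformally flat Lorentzian manifolds with a parallel distribution
of isotropic lines. Such a manifold is determined by a curve in the
light cone of $\R^{2,n+2}$, and its metric is read off from a frame
along this curve. The argument needs no case distinctions and gives
a normal form with fewer arbitrary functions.
\end{abstract}

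\section{Introduction and the main results}

By a theorem of Kurita \cite{Kur}, a conformally flat Riemannian
manifold whose restricted holonomy group is not the full rotation
group is locally a product. In Lorentzian signature there is one more
possibility: the holonomy group may preserve an isotropic line. The
metrics that arise in this way were found by Galaev \cite{Gal}, see
also \cite[\S 10]{Survey}. The purpose of this paper is to give a
simpler proof of his result.

Let $(M,g)$ be a Lorentzian manifold of dimension $n+2\geq 4$. We call
it \emph{conformally flat} if its Weyl tensor vanishes, and a
\emph{Walker manifold} if it carries a parallel distribution $\ell$ of
isotropic lines. In the latter case the holonomy algebra
$\mathfrak{g}$ lies in the stabilizer
$\mathfrak{sim}(n)=(\R\oplus\mathfrak{so}(n))\ltimes\R^n$ of an
isotropic line, and the Ricci operator acts on $\ell$ as
multiplication by a function, denoted by $\lambda$.

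Repeated indices $i,j,k$ are summed from $1$ to $n$. We write
$x=(x^1,\dots,x^n)$, $|x|^2=x^kx^k$, $|dx|^2=dx^kdx^k$ and
$C\cdot x=C_kx^k$. A dot over a letter stands for $\partial_u$.

\begin{theorem}\label{Th1}
Let $(M,g)$ be a conformally flat Walker manifold of dimension
$n+2\geq4$. Then around every point there are coordinates
$v,x^1,\dots,x^n,u$ in which $\lambda=\lambda(u)$ and
\begin{equation}\label{metric}
g=2dvdu+\Psi|dx|^2+2A_idx^idu+(\lambda v^2+vH_1+H_0)(du)^2,
\end{equation}
where
\begin{align*}
\Psi&=\frac{4}{(1-\lambda|x|^2)^2},&
A_i&=\Psi\left(2C_i|x|^2-4(C\cdot x)x^i\right),\\
H_1&=-4\sqrt\Psi\,C\cdot x-\partial_u\ln\Psi,&
H_0&=4\Psi|C|^2|x|^4+a\sqrt\Psi\,|x|^2
\end{align*}
for some smooth functions $C_i(u)$ and $a(u)$. The scalar curvature is
$-(n-2)(n+1)\lambda$.

Conversely, for any smooth $\lambda(u)$, $C_i(u)$, $a(u)$, these
formulas define a conformally flat Walker metric on the domain
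$\lambda|x|^2<1$.
\end{theorem}

This contains the main theorem of \cite[Theorem 1]{Gal}. There $\Psi$
and $A_i$ are the same, $H_1$ has an additional summand $K(u)$, and
$$H_0=\begin{cases}
\dfrac{4|C|^2}{\lambda^2}\Psi+\sqrt\Psi\,(\hat a|x|^2+D\cdot x+D_0)
 &\text{where }\lambda(u)\neq0,\\[2mm]
16|C|^2|x|^4+\tilde a|x|^2+\tilde D\cdot x+\tilde D_0
 &\text{where }\lambda(u)=0,
\end{cases}$$
with coefficients depending on $u$. Since
$\Psi(1-\lambda^2|x|^4)=2\sqrt\Psi(1+\lambda|x|^2)$, our metric has this
form with
\begin{gather*}
K=D_i=\tilde D_i=\tilde D_0=0,\qquad \tilde a=2a,\\
\hat a=a-8|C|^2/\lambda,\qquad D_0=-8|C|^2/\lambda^2.
\end{gather*}
Thus the two cases merge into one expression, which is smooth across
the zeros of $\lambda$.

The same construction gives the two special normal forms of
\cite[Theorem 2]{Gal}, again with fewer functions.

\begin{theorem}\label{Th2}
Let $(M,g)$ be as in Theorem \ref{Th1}.
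\begin{itemize}
\item[1)] Around a point where $\lambda\neq0$ there are coordinates in
which $g$ is given by \eqref{metric} with $\Psi$ as above and
$$A_i=0,\qquad H_1=-\partial_u\ln\Psi,\qquad
H_0=\sqrt\Psi\left(a(u)|x|^2+D(u)\cdot x\right).$$
\item[2)] Around a point near which $\lambda\equiv0$ there are
coordinates in which
$$g=2dvdu+|dx|^2+2|x|^2C_i(u)dx^idu+(H_0-2v\,C\cdot x)(du)^2,$$
$$H_0=|x|^2\left(\tfrac14|C|^2|x|^2-(C\cdot x)^2+\dot C\cdot x+a(u)\right).$$
For $C\equiv0$ this is the plane wave $2dvdu+|dx|^2+a(u)|x|^2(du)^2$.
\end{itemize}
\end{theorem}

We also recover the list of holonomy algebras from
\cite[Theorem 3]{Gal}. In the next statement, the charts are those
constructed in the proof of Theorem \ref{Th2}, centered at arbitrary
points.

\begin{theorem}\label{Th3}
Let $(M,g)$ be as in Theorem \ref{Th1} and connected. Then
$\mathfrak{g}=\mathfrak{sim}(n)$, with the following two exceptions.
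\begin{itemize}
\item[1)] The function $\lambda$ is a non-zero constant, and $a\equiv0$,
$D\equiv0$ in all charts. Then $g$ is locally the product
$\Psi|dx|^2+2dvdu+\lambda v^2(du)^2$, and
$\mathfrak{g}=\mathfrak{so}(1,1)\oplus\mathfrak{so}(n)$.
\item[2)] The function $\lambda$ is zero, and $C\equiv0$ in all charts.
Then $\mathfrak{g}=\R^n$ if $a\not\equiv0$ in some chart, and $g$ is
flat otherwise.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{Th1} occupies Sections \ref{secCone} and
\ref{secTh1}. Theorems \ref{Th2} and \ref{Th3} are derived in Sections
\ref{secTh2} and \ref{secTh3}.

The only earlier proof known to us is that of \cite{Gal}. It computes
the Weyl tensor of a general Walker metric and integrates the resulting
overdetermined system of partial differential equations. This takes
several changes of coordinates and separate arguments for $n=2$ and
$n\geq3$, and for $\lambda=0$ and $\lambda\neq0$. We instead place $M$
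in the light cone of $\R^{2,n+2}$. There a gradient field spanning
$\ell$ turns out to depend on one variable only, so it is a curve
$\gamma(u)$. Each level set of $u$ is then cut out of the cone by two
linear equations, and solving them gives the coordinates. The one
result we quote for Theorem \ref{Th1} is the Weyl--Schouten theorem.

The immersion into the light cone is due to Brinkmann \cite{Br}, see
also \cite{AD,LUY}. In indefinite signature it appears in the work of
Honda and Tsukada \cite{HT} on nilpotent Ricci operators. Its structure
equations are those of the tractor connection \cite{BEG}. Leistner
\cite{Lei} and Leistner and Nurowski \cite{LN} applied that connection
to a parallel isotropic line when the Ricci tensor is totally
isotropic, and equation \eqref{dp} below is a computation of the same
kind. Our coordinates are analogous to those that Newman and Unti
\cite{NU} attach to the light cones of a world line.

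\section{The immersion into the light cone}\label{secCone}

The Weyl--Schouten theorem \cite[\S 28]{Eis} says that a
pseudo-Riemannian metric of dimension at least $4$ with zero Weyl tensor
is locally conformal to a flat one. So we may assume that
$g=e^{2\sigma}\eta$ on an open subset $U$ of the Minkowski space
$(\R^{1,n+1},\eta)$. Let $V=\R^{1,n+1}\oplus\R^2$ carry the scalar
product $\ip{\cdot}{\cdot}$ of signature $(2,n+2)$ with the quadratic form
$(\xi,\alpha,\beta)\mapsto\eta(\xi,\xi)+2\alpha\beta$. The map
$F(\xi)=e^{\sigma}\left(\xi,1,-\frac12\eta(\xi,\xi)\right)$ from $U$ to
$V$ satisfies
\begin{equation}\label{cone}
F\neq0,\qquad \ip FF=0,\qquad \ip{dF}{dF}=g.
\end{equation}

Let $F$ be any map with these properties. We identify tangent vectors
of $U$ with their images in $V$, and denote by $\partial_X$ the
derivative of $V$-valued functions. The normal planes have signature
$(1,1)$ and contain $F$. Hence there is a unique normal field $N$ with
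$\ip NN=0$ and $\ip FN=1$. The vector $\partial_XN$ is orthogonal to $F$
and $N$, so it is a tangent vector $LX$. The Gauss and Weingarten
formulas read
\begin{equation}\label{GW}
\partial_XF=X,\quad \partial_XN=LX,\quad
\partial_XY=\nabla_XY-g(LX,Y)F-g(X,Y)N,
\end{equation}
and $L$ is self-adjoint because the second fundamental form is
symmetric. With the notation $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$, the Gauss
equation and its traces are
\begin{equation}\label{Gauss}
\begin{gathered}
R(X,Y)=-LX\wedge Y-X\wedge LY,\\
\Ric=nL+(\tr L)\id,\qquad s=2(n+1)\tr L,
\end{gathered}
\end{equation}
where $s$ is the scalar curvature. Thus $L$ is the Schouten tensor, and
every Lorentzian metric admitting a map \eqref{cone} has zero Weyl
tensor.

\begin{lemma}\label{Lem}
On a conformally flat Walker manifold, $L$ preserves $\ell$ and
$\ell^\perp$. It acts on $\ell$, $\ell^\perp/\ell$ and $TM/\ell^\perp$ as
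multiplication by $\frac\lambda2$, $-\frac\lambda2$ and $\frac\lambda2$,
respectively. Moreover, $s=-(n-2)(n+1)\lambda$.
\end{lemma}

{\bf Proof.} Let $p\in\ell$, $X\in\ell^\perp$ and $g(p,q)=1$. The
curvature preserves $\ell$, so by \eqref{Gauss}
$$R(X,q)p=LX+g(Lq,p)X-g(LX,p)q\in\ell.$$
For $X=p$ this shows that $Lp\in\R p+\R q$ for every such $q$. Hence
$Lp=\mu p$ for some $\mu$. Then $g(Lq,p)=\mu$ and $g(LX,p)=0$, so
$LX+\mu X\in\ell$. The three eigenvalues are therefore $\mu,-\mu,\mu$,
and $\tr L=(2-n)\mu$. Now \eqref{Gauss} gives $\Ric p=2\mu p$, that is,
$\lambda=2\mu$, and the value of $s$. $\Box$

\section{Proof of Theorem \ref{Th1}}\label{secTh1}

{\bf The curve.} Fix a point $o$ and an isotropic geodesic $c$ with
$c(0)=o$ whose velocity $q$ is not in $\ell^\perp$. The distribution
$\ell^\perp$ is parallel, hence integrable, and $c$ is transversal to its
leaves. Let $u$ be the function near $o$ that is constant on the leaves
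and satisfies $u(c(t))=t$. We shrink $U$ so that the level sets of $u$
are connected and meet $c$.

The field $p=\grad u$ spans $\ell$. Since $\ell$ is parallel and the
Hessian of $u$ is symmetric, $\nabla_Xp=\theta\,du(X)\,p$ for some
function $\theta$. Differentiating $g(p,q)=1$ along the geodesic, we see
that $\theta=0$ on $c$. By \eqref{GW} and Lemma \ref{Lem}, the
$V$-valued function $p$ satisfies
\begin{equation}\label{dp}
dp=\left(\theta p-\tfrac\lambda2F-N\right)du.
\end{equation}
Therefore $p=\gamma(u)$ for a curve $\gamma$ in $V$, and $\dot\gamma(u)$
is the expression in parentheses. Taking scalar products, we obtain at
every point of $U$
\begin{equation}\label{linear}
\ip F{\gamma(u)}=0,\qquad \ip F{\dot\gamma(u)}=-1,\qquad
\ip{\dot\gamma(u)}{\dot\gamma(u)}=\lambda.
\end{equation}
In particular, $\lambda$ depends only on $u$.

\medskip

{\bf The frame.} The fields $p$ and $q$ are parallel along $c$. Choose
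parallel orthonormal fields $e_1,\dots,e_n$ along $c$ orthogonal to both,
and put $f=F\circ c$, $\nu=N\circ c$. For each $u$ the vectors
$f,\nu,\gamma,q,e_1,\dots,e_n$ form a basis of $V$, and their only
non-zero scalar products are
\begin{equation}\label{Gram}
\ip f\nu=\ip\gamma q=\ip{e_1}{e_1}=\dots=\ip{e_n}{e_n}=1.
\end{equation}
Define $C_i(u)=-\frac12g(Lq,e_i)$ and $a(u)=-2g(Lq,q)$. Since
$g(Lq,p)=\frac\lambda2$, formulas \eqref{GW} along $c$ become
\begin{equation}\label{frame}
\begin{gathered}
\dot f=q,\qquad
\dot\nu=\tfrac\lambda2q-2C_ke_k-\tfrac a2\gamma,\\
\dot\gamma=-\tfrac\lambda2f-\nu,\qquad
\dot q=\tfrac a2f,\qquad \dot e_i=2C_if.
\end{gathered}
\end{equation}

\medskip

{\bf The coordinates.} At each point of $U$, expand $F$ in the basis
corresponding to the value of $u$ at that point. By the first equation in
\eqref{linear}, $q$ does not occur. Since $F=f$ at $o$, the coefficient
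of $f$ is positive near $o$. So we can write
$$F=v\gamma+\rho\left(\tfrac12f+x^ke_k-\tau\nu\right)$$
with smooth functions $v$, $x^k$, $\tau$ and $\rho>0$. The equation
$\ip FF=0$ gives $\tau=|x|^2$. The equation $\ip F{\dot\gamma}=-1$ then
gives $\rho=2/(1-\lambda|x|^2)=\sqrt\Psi$. Thus
\begin{equation}\label{F}
F=v\gamma+y,\qquad y=\sqrt\Psi\,z,\qquad z=\tfrac12f+x^ke_k-|x|^2\nu.
\end{equation}
The immersion $F$ factors through the map $(v,x,u)\colon U\to\R^{n+2}$.
Hence $v,x^1,\dots,x^n,u$ are coordinates near $o$.

\medskip

{\bf The metric.} As functions of $x$ and $u$, the vectors $y$ and $z$
satisfy $\ip y\gamma=0$, $\ip y{\dot\gamma}=-1$ and $\ip zz=0$. It follows
that
$$\ip{dy}\gamma=du,\qquad \ip{dy}{\dot\gamma}=\ip{\dot y}{\dot\gamma}du,
\qquad \ip{dy}{dy}=\Psi\ip{dz}{dz}.$$
Since $dF=\gamma\,dv+v\dot\gamma\,du+dy$ and
$\ip\gamma\gamma=\ip\gamma{\dot\gamma}=0$, we get
\begin{equation}\label{g}
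g=2dvdu+\left(\lambda v^2+2v\ip{\dot y}{\dot\gamma}\right)(du)^2
+\Psi\ip{dz}{dz}.
\end{equation}
By \eqref{frame},
$$\partial_iz=e_i-2x^i\nu,\qquad
\dot z=\tfrac1\rho q+2(C\cdot x)f+2|x|^2C_ke_k+\tfrac a2|x|^2\gamma,$$
and \eqref{Gram} yields
\begin{align*}
\ip{\partial_iz}{\partial_jz}&=\delta_{ij},\\
\Psi\ip{\partial_iz}{\dot z}&=\Psi\left(2C_i|x|^2-4(C\cdot x)x^i\right)=A_i,\\
\Psi\ip{\dot z}{\dot z}&=4\Psi|C|^2|x|^4+a\sqrt\Psi\,|x|^2=H_0,\\
2\ip{\dot y}{\dot\gamma}&=2\dot\rho\ip z{\dot\gamma}+2\rho\ip{\dot z}{\dot\gamma}
=-2\dot\rho/\rho-4\rho\,C\cdot x=H_1.
\end{align*}
So \eqref{g} is the metric \eqref{metric}. Its scalar curvature was found
in Lemma \ref{Lem}.

\medskip

{\bf The converse.} Given $\lambda$, $C_i$ and $a$, solve the linear
system \eqref{frame} with an initial basis satisfying \eqref{Gram}. The
matrix of the system is skew-symmetric with respect to \eqref{Gram}, so
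\eqref{Gram} holds for all $u$. Define $F$ by \eqref{F}. The last
computation used only \eqref{Gram} and \eqref{frame}, so $F$ satisfies
\eqref{cone} for the metric \eqref{metric}. Hence this metric is
conformally flat. Only the coefficient $g_{uu}$ depends on $v$, which
gives $\nabla\partial_v=\frac12(\partial_vg_{uu})\,du\otimes\partial_v$.
Thus $\partial_v$ spans a parallel distribution of isotropic lines.
$\Box$

\section{Proof of Theorem \ref{Th2}}\label{secTh2}

{\bf 1)} We repeat the construction with another curve $c$. Let
$\lambda\neq0$ near $o$. By Lemma \ref{Lem}, the image $\Pi$ of
$L+\frac\lambda2\id$ is an $L$-invariant field of $2$-planes that contains
$\ell$ and does not lie in $\ell^\perp$. These planes are Lorentzian. Let
$\ell'$ be their second isotropic line, and let $c$ be the integral curve
of $\ell'$ through $o$. Parametrize $c$ so that its velocity $q$ satisfies
$g(p_0,q)=1$, where $p_0$ is a non-zero parallel section of $\ell$ along
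$c$.

Define $u$ and $p$ as before. Then $p=p_0$ along $c$, so again $\theta=0$
on $c$. Take parallel orthonormal sections $\tilde e_i$ of $\ell^\perp$
along $c$ and put $e_i=\tilde e_i-g(\tilde e_i,q)p$. Then \eqref{Gram}
holds, and $\nabla_qe_i=\frac12D_ip$ for some functions $D_i(u)$.

Two equations in \eqref{frame} change. One is the equation for $\dot q$,
which was not used in computing $g$. The other becomes
$\dot e_i=2C_if+\frac12D_i\gamma$, and this adds $\frac12(D\cdot x)\gamma$
to $\dot z$. The vector $\gamma$ is orthogonal to $\gamma$, $\dot\gamma$
and $\partial_iz$, while $\ip\gamma{\dot z}=1/\rho$. So the only effect on
the metric is the summand $\sqrt\Psi\,D\cdot x$ in $H_0$. Finally,
$Lq\in\Pi=\R p+\R q$, hence $C=0$.

\medskip

{\bf 2)} For $\lambda\equiv0$ and $\tilde x=2x$, the metric \eqref{metric}
reads
\begin{multline*}
g=2dvdu+|d\tilde x|^2
+2\left(|\tilde x|^2C_i-2(C\cdot\tilde x)\tilde x^i\right)d\tilde x^idu\\
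+\left(-4v\,C\cdot\tilde x+|C|^2|\tilde x|^4+\tfrac a2|\tilde x|^2\right)(du)^2.
\end{multline*}
Substitute $v=\tilde v+(C\cdot\tilde x)|\tilde x|^2$ and rename $2C$ and
$\frac a2$ as $C$ and $a$. This gives the stated form. $\Box$

\section{Proof of Theorem \ref{Th3}}\label{secTh3}

Consider a point of the curve $c$ of one of the charts, and let $E$ be
the span of $e_1,\dots,e_n$ there. Then
$\mathfrak{sim}(n)=\R\,p\wedge q+\wedge^2E+p\wedge E$. Put $w=-2C_ke_k$,
with $C$ and $a$ normalized as in Section \ref{secTh1}. We have
$Lq=\frac\lambda2q+w-\frac a2p$, and $LX=-\frac\lambda2X+g(w,X)p$ for
$X\in E$. By \eqref{Gauss}, for $X,Y\in E$ we obtain $R(p,X)=0$ and
\begin{align}
R(q,p)&=\lambda\,p\wedge q+p\wedge w,\label{R1}\\
R(X,Y)&=\lambda\,X\wedge Y-p\wedge\big(g(w,X)Y-g(w,Y)X\big),\label{R2}\\
R(q,X)&=g(w,X)\,p\wedge q+X\wedge w+\tfrac a2\,p\wedge X.\label{R3}
\end{align}
By the Ambrose--Singer theorem \cite{AS}, $\mathfrak{g}$ is spanned by the
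parallel translates of the curvature operators at all points.

Suppose that $\lambda\equiv0$. If $w\neq0$ somewhere, then \eqref{R1} and
\eqref{R2} span $p\wedge E$. Next, \eqref{R3} with $X=w$ gives
$p\wedge q\in\mathfrak{g}$. Hence $\mathfrak{g}$ contains all $X\wedge w$,
and these generate $\wedge^2E$. So $\mathfrak{g}=\mathfrak{sim}(n)$. If
$w=0$ in all charts, then all curvature operators lie in the parallel
bundle $\ell\wedge\ell^\perp$, and they span its fiber wherever $a\neq0$.
This is exception 2).

Suppose that $\lambda\neq0$ at some point, and use the chart of part 1)
of Theorem \ref{Th2} there. Then $w=0$, and \eqref{R1}, \eqref{R2} show
that $\mathfrak{g}$ contains $\mathfrak{g}_0=\R\,p\wedge q+\wedge^2E$. The
$\mathfrak{g}_0$-module $\mathfrak{sim}(n)/\mathfrak{g}_0\simeq E$ is
irreducible, so $\mathfrak{g}$ is either $\mathfrak{sim}(n)$ or
$\mathfrak{g}_0$.

Let $\mathfrak{g}=\mathfrak{g}_0$. On the universal cover, $\R q$ extends
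to a second parallel distribution $\ell''$ of isotropic lines. By Lemma
\ref{Lem}, $L$ acts on $\ell''$ by a scalar. This scalar is
$\frac\lambda2$, because $L$ is self-adjoint and $\ell''$ is not
orthogonal to $\ell$. By \eqref{linear}, applied to both distributions,
$\lambda$ is constant along $\ell^\perp$ and along $(\ell'')^\perp$. Hence
it is constant. Moreover, $\ell''\subset\Pi$, so $\ell'=\ell''$. In every
chart we now have $a=-2g(Lq,q)=0$ and $D_i=-2g(e_i,\nabla_qq)=0$, which is
exception 1).

Conversely, in exception 1) the metric is locally a product of two spaces
of constant curvature, so $\nabla R=0$. Then $\mathfrak{g}$ is spanned by
the operators \eqref{R1}--\eqref{R3} at one point, with $w=0$ and $a=0$.
Thus $\mathfrak{g}=\mathfrak{g}_0\simeq\mathfrak{so}(1,1)\oplus\mathfrak{so}(n)$.
$\Box$

\end{document}
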